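\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\md}{\mathrm{d}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\title{Asymptotic stability of the critical Fisher-KPP front\\ using an explicit barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small localized perturbations of the critical Fisher-KPP front decay like $t^{-3/2}$. We give a short, elementary proof of this theorem of Gallay, in the weighted $L^\infty$ form due to Faye and Holzer. The perturbation is compared, directly in the nonlinear equation, with one explicit function: the weight times a solution of the heat equation on a half-line. No estimate on the linearization about the front is needed, and neither is the asymptotic form of its tail.
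\end{abstract}

\section{Introduction}

We return to the stability theorem of Faye and Holzer \cite{FH} for the Fisher-KPP equation, written in the frame that travels at the critical speed,
\begin{equation}
u_t=u_{xx}+c_*u_x+f(u),\quad t>0,\quad x\in\R.
\label{kpp}
\end{equation}
Here $f$ is of class $C^2$, with $f(0)=f(1)=0$, $f'(1)<0<f'(0)$ and $f''<0$ on $(0,1)$, and we set $\gamma_*:=\sqrt{f'(0)}$ and $c_*:=2\gamma_*$. The critical front $q_*$ is a decreasing solution of
\[
q_*''+c_*q_*'+f(q_*)=0,\quad q_*(-\infty)=1,\quad q_*(+\infty)=0.
\]
Faster fronts are exponentially stable in weighted spaces by work of Sattinger \cite{sattinger}. For $q_*$ itself, stability goes back to Kirchg\"assner \cite{kirchgassner}, and Gallay \cite{gallay} found the sharp rate $t^{-3/2}$ by a renormalization group argument. Faye and Holzer \cite{FH} derived that rate from pointwise bounds on the Green's function. Avery and Scheel \cite{AS} derived it from resolvent expansions, and Ibrahim and Yue \cite{IY} extended it to weak nonlocal advection. Recently, Tang, Wang and Wu \cite{TWW} reached the same rate for a logistic equation by comparison and heat kernel arguments.

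The difficulty lies in the exponent. Ahead of the front, factoring out $e^{-\gamma_*x}$ turns the linearization at $u=0$ into the heat equation. Comparison with the heat equation on the whole line gives the rate $t^{-1/2}$; see \cite{MOZ}. To gain another power of $t$ one must use that perturbations are absorbed behind the front. In \cite{FH,AS}, following \cite{SS}, this fact enters through the absence of a resonance at the edge of the essential spectrum.

Our approach is to build the absorption into a barrier, and its ingredients are classical. Enclosing a solution between a front plus and minus a decaying correction is the method of Fife and McLeod \cite{FM}. The picture of a pulled front as an absorbing wall, with a derivative of the Gaussian ahead of it, appears in Ebert and van Saarloos \cite{EvS}. Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} used Dirichlet problems on a half-line as barriers in their proof of the Bramson correction. Carrying an algebraic rate to the rear of the front by means of $f'(1)<0$ is a step in Mei, Ou and Zhao \cite{MOZ}. We combine these ideas in three steps.
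\begin{itemize}
\item Evolve the weighted initial perturbation by the Dirichlet heat equation on $x>0$. The solution $D$ decays at the desired rate. Extended by zero, however, it has a convex corner at $x=0$, which a supersolution may not have.
\item Observe that the slope at this corner is only $O(t^{-3/2})$. Add a multiple of a shifted derivative of the Gaussian, whose value at $x=0$ has the same size. The sum $H$ then satisfies $H_x\leq\gamma_*H$ at $x=0$.
\item Extend $H$ to $x<0$ by its boundary value and multiply by the weight. The corner is now concave, and the resulting function dominates $|u-q_*|$ for all time.
\end{itemize}

To state the result, fix $0<\beta<-\frac{c_*}{2}+\sqrt{\frac{c_*^2}{4}-f'(1)}$, and let $\omega$ be a smooth positive function equal to $e^{-\gamma_*x}$ for $x\geq1$ and to $e^{\beta x}$ for $x\leq-1$.

\begin{thm}\label{thmmain}
There are constants $C>0$ and $\epsilon_0>0$ with the following property. Suppose that $0<\epsilon\leq\epsilon_0$, that $u(0,\cdot)=q_*+v_0$ takes values in $[0,1]$, and that
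\[
\left\|\frac{v_0}{\omega}\right\|_{L^\infty}+\left\|(1+|\cdot|)\frac{v_0}{\omega}\right\|_{L^1}<\epsilon .
\]
Then the solution $u$ of \eqref{kpp} is global, and $v:=u-q_*$ satisfies
\[
\left\|\frac{1}{1+|\cdot|}\,\frac{v(t,\cdot)}{\omega}\right\|_{L^\infty}\leq\frac{C\epsilon}{(1+t)^{3/2}},\quad t>0.
\]
\end{thm}

This is Theorem 1 of \cite{FH}, with the same nonlinearities, weights and initial data. What we contribute is the proof, which rests on two explicit solutions of the heat equation and one comparison. It involves no Evans function, resolvent or contour integral, and no nonlinear bootstrap. About the stationary solution $q_*$ it uses only that $0\leq q_*\leq1$ and $q_*(-\infty)=1$.

The closest earlier work is \cite[Theorem 1.3]{TWW}. It concerns the logistic nonlinearity in a shifting environment, and its authors point out the application to the homogeneous front. Their data need not be small, but must lie above a positive multiple of the wave, and their norm has no weight behind the front. They dominate the perturbation by the solution of a linear equation with a nonnegative potential. They then pass to a step function and obtain decay by comparison arguments, relying on Aronson's theory of weak fundamental solutions for the existence and basic identities of the heat kernel. We exploit the same signs as they do. The simplification is that no linear problem with a potential has to be solved or estimated: the barrier is given by a formula, from which the rate and both spatial weights are read off.

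The argument does depend on the maximum principle, unlike those of \cite{gallay,FH,AS}. Like Theorem~\ref{thmmain} itself, it does not identify the asymptotic profile found in \cite{gallay,AS}.

Section~\ref{secprelim} fixes the origin and the weight. Section~\ref{secheat} constructs $H$, and Section~\ref{secnonlinear} carries out the comparison.

\section{Preliminaries and normalizations}\label{secprelim}

We take for granted only the standard Cauchy theory for \eqref{kpp}. Since $0$ and $1$ are solutions, a measurable initial datum with values in $[0,1]$ gives a unique global solution with values in $[0,1]$. It attains its datum in $L^1_{\mathrm{loc}}$ and is classical for $t>0$, with $u_t$, $u_x$, $u_{xx}$ bounded on $[\tau,\infty)\times\R$ for every $\tau>0$. The perturbation $v=u-q_*$ solves
\begin{equation}
\cP v=f(u)-f(q_*),\qquad \cP:=\partial_t-\partial_{xx}-c_*\partial_x .
\label{eqv}
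\end{equation}

The function $f$ is concave on $[0,1]$, and the condition on $\beta$ gives $f'(1)+c_*\beta+\beta^2<0$. We may therefore fix $\delta\in(0,1/2)$ such that
\begin{equation}
f'\leq\gamma_*^2\ \text{ on }[0,1],\qquad f'\leq-(\beta^2+c_*\beta+\delta)\ \text{ on }[1-2\delta,1].
\label{slopes}
\end{equation}

A fixed translation in $x$ leaves \eqref{kpp} unchanged, and multiplies $\omega$ and $1+|x|$ by functions that lie between two positive constants. Replacing $\omega$ by $\min(e^{\beta x},e^{-\gamma_*x})$ has the same effect on $\omega$. These operations change only $C$ and $\epsilon_0$ in Theorem~\ref{thmmain}. As $q_*(-\infty)=1$, we may thus assume from now on that
\begin{equation}
q_*(x)\geq1-\delta\ \text{ for }x\leq0,\qquad
\omega(x)=\begin{cases}e^{-\gamma_*x},&x\geq0,\\ e^{\beta x},&x\leq0.\end{cases}
\label{normal}
\end{equation}
We write $p_0:=|v_0|/\omega$, so that $p_0\leq\epsilon$ almost everywhere and $\int_1^\infty y\,p_0(y)\,\md y\leq\epsilon$. We also write $s_+:=\max(s,0)$.

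\section{Estimates on the heat solution $H(t,x)$}\label{secheat}

Set $a:=2/\gamma_*$ and $T:=3/(2\delta)$. For $x\geq0$, define
\begin{align*}
D(t,x)&:=\frac{1}{\sqrt{4\pi t}}\int_1^\infty\left(e^{-\frac{(x-y)^2}{4t}}-e^{-\frac{(x+y)^2}{4t}}\right)p_0(y)\,\md y,\\
\Phi(t,x)&:=\frac{x+a}{(t+T)^{3/2}}\,e^{-\frac{(x+a)^2}{4(t+T)}} .
\end{align*}
Both functions solve the heat equation for $t>0$, and are bounded together with their derivatives for $t\geq\tau>0$. Moreover $D(t,0)=0$, and $D$ attains the initial value $D(0,\cdot):=p_0\mathbf{1}_{(1,\infty)}$ in $L^1_{\mathrm{loc}}$.

\begin{lem}\label{lemH}
There exist $M>0$ and $C_0>0$, depending only on $\gamma_*$ and $\delta$, such that $H:=D+M\epsilon\Phi$ has the following properties:
\begin{itemize}
\item[(i)] $H(0,x_+)\geq p_0(x)$ for almost every $x\in\R$;
\item[(ii)] $H_t(t,0)\geq-\delta H(t,0)$ and $H_x(t,0)\leq\gamma_*H(t,0)$ for $t>0$;
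\item[(iii)] $0<H(t,x)\leq C_0\epsilon\,(1+x)(1+t)^{-3/2}$ for $t>0$ and $x\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
The difference of exponentials in $D$ equals $e^{-(x-y)^2/(4t)}(1-e^{-xy/t})$. Since $0\leq1-e^{-s}\leq\min(1,s)$ for $s\geq0$, we have
\begin{equation}
0\leq D(t,x)\leq\epsilon,\qquad
D(t,x)\leq\frac{x}{t^{3/2}}\int_1^\infty e^{-\frac{(x-y)^2}{4t}}\,y\,p_0(y)\,\md y\leq\frac{\epsilon x}{t^{3/2}} .
\label{Dbound}
\end{equation}
Dividing the integral bound by $x$ and letting $x\to0$ gives
\begin{equation}
D_x(t,0)\leq\epsilon\,t^{-3/2}e^{-1/(4t)} .
\label{flux}
\end{equation}
The Gaussian factor of $\Phi$ increases with $t$ and decreases with $x$, so
\begin{equation}
\frac{\Phi_t}{\Phi}\geq-\frac{3}{2T}=-\delta,\qquad \frac{\Phi_x}{\Phi}\leq\frac1a=\frac{\gamma_*}{2}.
\label{logder}
\end{equation}
Now choose $M$ so large that
\begin{equation}
M\Phi(0,x)\geq1\ \text{ for }0\leq x\leq1,\qquad
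\frac{\gamma_*}{2}M\Phi(t,0)\geq t^{-3/2}e^{-1/(4t)}\ \text{ for }t>0.
\label{choiceM}
\end{equation}
The second requirement can be met because $\Phi(t,0)\geq ae^{-a^2/(4T)}(t+T)^{-3/2}$, while $(1+T/t)^{3/2}e^{-1/(4t)}$ is bounded on $(0,\infty)$.

For (i), we have $H(0,x_+)\geq\epsilon$ when $x\leq1$, by \eqref{choiceM}, and $H(0,x)\geq D(0,x)=p_0(x)$ when $x>1$. For (ii), note that $H(t,0)=M\epsilon\Phi(t,0)$. The first inequality is then contained in \eqref{logder}, and \eqref{flux}--\eqref{choiceM} give
\[
H_x(t,0)=D_x(t,0)+M\epsilon\Phi_x(t,0)\leq\frac{\gamma_*}{2}H(t,0)+\frac{\gamma_*}{2}H(t,0).
\]
Finally, (iii) follows from $0<\Phi\leq(x+a)(t+T)^{-3/2}$ and from \eqref{Dbound}, using the first bound there for $t\leq1$ and the second for $t\geq1$.
\end{proof}

\section{Nonlinear stability: proof of Theorem~\ref{thmmain}}\label{secnonlinear}

Let $\epsilon\leq\epsilon_0:=\delta/C_0$, and define the barrier
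\[
V(t,x):=\omega(x)H(t,x_+),\quad x\in\R .
\]
By Lemma~\ref{lemH}(iii), the theorem follows once we show that $|v|\leq V$. We fix a sign $\sigma\in\{-1,1\}$, set $w:=\sigma v-V$, and prove that $w\leq0$.

\medskip
\noindent\textbf{The barrier.} For $x>0$ we have $V=e^{-\gamma_*x}H(t,x)$, with $H_t=H_{xx}$ and $c_*=2\gamma_*$. For $x<0$ we have $V=e^{\beta x}H(t,0)$. Differentiating and using Lemma~\ref{lemH}(ii), we find
\begin{equation}
\cP V=\gamma_*^2V\ \text{ for }x>0,\qquad
\cP V\geq-(\beta^2+c_*\beta+\delta)V\ \text{ for }x<0.
\label{PV}
\end{equation}
At $x=0$ the function $V$ is continuous, and
\begin{equation}
V_x(t,0^+)=H_x(t,0)-\gamma_*H(t,0)\leq0\leq\beta H(t,0)=V_x(t,0^-).
\label{corner}
\end{equation}

\medskip
\noindent\textbf{The nonlinear term.} Consider a point with $t>0$ and $x\neq0$ at which $w>0$. There $q_*+\sigma V$ lies between $q_*$ and $u$, hence in $[0,1]$. By \eqref{eqv} and the mean value theorem,
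\[
\cP(\sigma v)=\sigma\big(f(u)-f(q_*+\sigma V)\big)+\sigma\big(f(q_*+\sigma V)-f(q_*)\big)=f'(\xi)\,w+f'(\eta)\,V,
\]
with $\xi,\eta\in[0,1]$ and $\eta\geq q_*-V$. If $x<0$, then $V\leq C_0\epsilon\leq\delta$, and so $\eta\geq1-2\delta$ by \eqref{normal}. Comparing \eqref{slopes} with \eqref{PV}, we see that $f'(\eta)V\leq\cP V$ for either sign of $x$. Therefore
\begin{equation}
\cP w\leq\gamma_*^2\,w\quad\text{wherever }w>0\text{ and }x\neq0 .
\label{Pw}
\end{equation}

\medskip
\noindent\textbf{The maximum principle.} The conclusion $w\leq0$ is now an instance of the weak maximum principle. We include the usual argument, since $V$ has a corner and $v_0$ is merely measurable. Let
\[
E(t):=\frac12\int_\R w_+(t,x)^2\,e^{-|x|}\,\md x .
\]
We have $0\leq w_+\leq1$, and $w(t,\cdot)$ converges in $L^1_{\mathrm{loc}}$ as $t\to0$ to a function that is nonpositive by Lemma~\ref{lemH}(i). Hence $E(0^+)=0$. For $t>0$, multiply \eqref{Pw} by $w_+e^{-|x|}$ and integrate the term $w_{xx}$ by parts on each half-line. This gives
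\[
E'(t)\leq\big(w_x(t,0^-)-w_x(t,0^+)\big)\,w_+(t,0)
+\int_{\{w>0\}}\Big(-w_x^2+(1+c_*)\,w\,|w_x|+\gamma_*^2w^2\Big)e^{-|x|}\,\md x .
\]
The first term is nonpositive by \eqref{corner}, because $v_x$ is continuous. In the second, the bracket is at most $Kw^2$ with $K:=\gamma_*^2+(1+c_*)^2/4$. Thus $E'\leq2KE$, which forces $E\equiv0$ and $w\leq0$.

As $\sigma$ was arbitrary, we have shown that
\[
|v(t,x)|\leq\omega(x)H(t,x_+)\leq\frac{C_0\,\epsilon\,(1+x_+)\,\omega(x)}{(1+t)^{3/2}},\quad t>0,\quad x\in\R,
\]
and Theorem~\ref{thmmain} is proved. \qed

\end{document}
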